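\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\em Proof.\;}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1.\;}}

\begin{document}
\title{A strong Szeg\H{o} sum rule for log-concave weights and
the singularly perturbed Laguerre ensemble.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
Let $w_0=e^{-V}$ be a log-concave weight on a finite or infinite interval.
No smoothness is assumed, and $w_0$ may vanish so fast at an end point that
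Szeg\H{o}'s condition fails. Freud's equations for the recurrence coefficients
of $w_0$ are the Euler--Lagrange equations of a discrete action. We evaluate
this action exactly on the recurrence coefficients of an arbitrary measure
$\mu$. It equals the Dirichlet energy of $\ln(d\mu/w_0dx)$, and it is infinite
unless $d\mu=e^Fw_0dx$ with $F\in H^{1/2}$. It follows that the energy is a convex
function of the Jacobi matrix.

For the weights
$$
x^{\alpha}e^{-x}e^{-s/x^{\lambda}},\qquad x>0,\quad \alpha,s,\lambda>0,
$$
we show that the measures of finite energy are exactly those whose Jacobi matrix
has a Cholesky factor at finite Hilbert--Schmidt distance from that of the
weight. For $\lambda=1$, the Painlev\'e III case of Chen and Its, the energy is
an explicit series with non-negative terms.

\section{Introduction.}

In this paper a {\em measure} is a Borel probability measure $\mu$ on $\R$ with
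infinite support and finite moments. The partition function of its unitary
ensemble is the Hankel determinant
\begin{equation}
D_n=\frac1{n!}\int_{\R^n}\prod_{j<k}(x_j-x_k)^2\prod_{l=1}^n d\mu(x_l)
=\prod_{j=0}^{n-1}h_j .
\end{equation}
Here $h_n=\int P_n^2d\mu$, and the monic orthogonal polynomials $P_n$ satisfy
\begin{equation}
zP_n=P_{n+1}+\alpha_nP_n+\beta_nP_{n-1},\qquad \beta_n=h_n/h_{n-1}.
\end{equation}
We put $p_n=P_n/\sqrt{h_n}$ and $\gamma_n=\sqrt{\beta_n}$. The Jacobi matrix
$J=J(\mu)$ has entries $J_{nn}=\alpha_n$, $n\ge0$, and
$J_{n-1,n}=J_{n,n-1}=\gamma_n$, $n\ge1$. A superscript $0$ marks the quantities
that belong to a reference measure $d\mu^0=w_0dx$.

Chen and Its \cite{CI} were led by the linear statistic $\sum_j1/x_j$ to the case
$\lambda=1$ of the weight
\begin{equation}\label{weight}
w_0(x)=Z^{-1}x^{\alpha}e^{-x-s/x^{\lambda}},\qquad x>0,\quad \alpha,s,\lambda>0 .
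\end{equation}
They expressed $D_n$, $\alpha_n$ and $\beta_n$ through a third Painlev\'e
transcendent. They also proposed the study of such weights as analogues, on an
infinite interval, of the Pollaczek weight, whose logarithm is too singular for
Szeg\H{o}'s theory \cite{Sz}.

A good deal is now known about the passage from the weight to the coefficients.
Double scaling limits for (\ref{weight}) with integer $\lambda$ were found in
\cite{XDZ} and \cite{ACM}. Levin and Lubinsky \cite{LL} obtained asymptotics for
large classes of exponential weights, and M\'at\'e, Nevai and Totik \cite{MNT}
compared the polynomials of two weights outside the Szeg\H{o} class.

Szeg\H{o}'s theory also runs in the opposite direction, from the coefficients to
the measure, and it does so by means of exact identities called sum rules. The
strong Szeg\H{o} theorem, in the form due to Golinskii and Ibragimov
(\cite{GI}, \cite[Chapter 6]{Si}), says that the Verblunsky coefficients $v_n$ of
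a measure on the unit circle satisfy
\begin{equation}\label{GI}
-\sum_{n\ge0}(n+1)\ln(1-|v_n|^2)=\sum_{k\ge1}k|\widehat F_k|^2
\end{equation}
if the measure is $e^Fd\theta/2\pi$ with $F\in L^1$, and that the left side is
infinite otherwise. Ryckman \cite{Ry} found a counterpart for perturbations of the
free Jacobi matrix. Sum rules with a relative entropy on the right side were
proved by Killip and Simon \cite{KS}, and were extended to more general
potentials in \cite{NPVY}, \cite{GNR1} and \cite{GNR2}. In these works the
reference measure has compact support and satisfies Szeg\H{o}'s condition there.
They do not apply to (\ref{weight}), which has neither property.

Our purpose is to prove the analogue of (\ref{GI}) for every log-concave
reference weight $w_0=e^{-V}$. On the side of the coefficients we put
\begin{equation}\label{ell}
\ell_n(\mu):=\int Vp_n^2\,d\mu-n\ln\beta_n ,\qquad n\ge0,
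\end{equation}
the last term being absent for $n=0$. If $\mathbb{E}_n$ is the expectation in the
unitary ensemble of $\mu$, then
\begin{equation}
\sum_{k=0}^{n-1}\ell_k(\mu)=\mathbb{E}_n\sum_{j=1}^nV(x_j)+\ln D_n-n\ln h_{n-1}.
\end{equation}
Formally, $\sum_n\ell_n$ is the action $\Tr V(J)-\sum_n n\ln\beta_n$. Its
Euler--Lagrange equations are Freud's equations,
\begin{equation}\label{freud}
\int V'p_n^2\,d\mu=0,\qquad \gamma_n\int V'p_np_{n-1}\,d\mu=n .
\end{equation}
For rational $V'$ they lead to difference equations of Painlev\'e type, and they
are the starting point for those of \cite{CI}. For finite matrices the same action
governs the tridiagonal models of the $\beta$-ensembles, where its convexity was
exploited by Krishnapur, Rider and Vir\'ag \cite{KRV}.

On the side of the measure we put, for a real function $F$ on $\R$,
\begin{equation}\label{dir}
\cD(F):=\frac1{8\pi^2}\iint_{\R^2}\left(\frac{F(x)-F(y)}{x-y}\right)^2dx\,dy
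=\frac1{4\pi}\iint_{\C_+}|\nabla F|^2 ,
\end{equation}
where $F$ is extended harmonically to the upper half plane. The {\em energy} of
$\mu$ is
\begin{equation}\label{energy}
\cE(\mu):=\inf\{\cD(F):\ d\mu=e^Fd\mu^0\},\qquad \inf\emptyset=+\infty .
\end{equation}
The infimum only concerns the values of $F$ off the support of $w_0$. Our main
result, Theorem 2, is that for every log-concave $w_0$ and every measure $\mu$,
\begin{equation}\label{main}
\sum_{n=0}^{\infty}\bigl[\ell_n(\mu)-\ell_n(\mu^0)\bigr]=\cE(\mu),
\end{equation}
the series being summed by Riesz's logarithmic means of order two. The two sides
may be infinite. The theorem covers (\ref{weight}), the Pollaczek type weights
$\exp(-c(1-x^2)^{-\lambda})$, weights that decay as fast as $\exp(-e^{x^2})$, and
weights that do not vanish at a finite end point. The proof uses no asymptotics
of orthogonal polynomials.

In section 2, we prove the identity when only finitely many recurrence
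coefficients are changed. Convexity plays no part there.

In section 3, two Jacobi matrices are glued together at a cost in action which is
small and does not depend on the weight. The device is the slow rotation used in
proofs of the Mermin--Wagner theorem \cite{Pf}.

In section 4, we deduce (\ref{main}). As in \cite{KS}, the passage to the limit
rests on semicontinuity. We then show that $\cE$ is convex in $J$, and bound the
change of the $\beta_n$ by $\cE$ with an absolute constant.

In section 5, we return to (\ref{weight}). For a general $V$ the integrals in
(\ref{ell}) are not elementary functions of the coefficients. For (\ref{weight})
we reduce the finiteness of the energy to an $\ell^2$ condition, and for
$\lambda=1$ we write the sum rule in closed form.

\section{Finite perturbations and the Dirichlet integral.}

We begin with the compactness statement which is used in every limiting argument
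below. Convergence of Jacobi matrices always means convergence of each entry.

\begin{lemma}\label{compact}
Let $w_k$ be probability densities with $w_k\le Ce^{-c|x|}$ and $w_k\to w_0$
almost everywhere. Let $d\mu_k=e^{F_k}w_kdx$ be measures with
$\liminf\cD(F_k)<\infty$. Then there is a measure $d\mu=e^Fw_0dx$ with
$\cD(F)\le\liminf\cD(F_k)$ such that, along a subsequence,
$$
\int(1+|x|)^j\,|e^{F_k}w_k-e^Fw_0|\,dx\to0\quad\text{for all }j,
\qquad J(\mu_k)\to J(\mu).
$$
No other measure has the Jacobi matrix $J(\mu)$. If $\cD(F_k-F_*)\to0$ for some
$F_*$, then $F-F_*$ is constant.
\end{lemma}

\pf The Cayley transform carries $d\sigma=dx/\pi(1+x^2)$ to normalized arc length
and $\cD(F)$ to the right side of (\ref{GI}). Pass to a subsequence which realizes
the lower limit, and write $F_k=\Phi_k+c_k$ with $\int\Phi_kd\sigma=0$. Along a
further subsequence $\Phi_k\to\Phi$ weakly in $H^{1/2}$ of the circle and almost
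everywhere. The Lebedev--Milin inequality \cite{OPS} gives
$$
\ln\int e^{q\Phi_k}d\sigma\le q^2\,\cD(\Phi_k),\qquad q\in\R .
$$
Hence $e^{\Phi_k}\to e^{\Phi}$ in $L^2(\sigma)$. The functions $(1+|x|)^{j+2}w_k$
converge boundedly, so $e^{\Phi_k}w_k\to e^{\Phi}w_0$ in each weighted $L^1$ norm.
The total masses show that $c_k$ has a finite limit $c_\infty$, and we take
$F=\Phi+c_\infty$. All moments converge, and so do the recurrence coefficients.
Finally, $\mu$ has an exponential moment and is therefore determined by its
moments. \eop

For the rest of this section $w_0=e^{-V}$ is a probability density of class $C^1$
on $\R$ with $w_0+|w_0'|\le Ce^{-c|x|}$. We allow two cases.
\begin{itemize}
\item[(I)] $w_0>0$ everywhere.
\item[(II)] $w_0$ is even and vanishes only at the origin. In this case we consider
only even measures, and Jacobi matrices with zero diagonal.
\end{itemize}
A {\em finite perturbation} is a Jacobi matrix $J$, with all $\gamma_n>0$, such
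that $\delta:=J-J^0$ has finitely many non-zero entries. The measure $\mu^0$ is
determined by its moments, so $J^0$ and $J$ are essentially self-adjoint. Thus $J$
belongs to a unique measure $\mu$, and its upper left $m\times m$ blocks $J_{(m)}$
converge to $J$ in the strong resolvent sense. In particular,
\begin{equation}\label{L}
L(z):=\det\bigl(1+\delta(J^0-z)^{-1}\bigr)
=\lim_{m\to\infty}\frac{P_m(z)}{P_m^0(z)},\qquad z\notin\R .
\end{equation}
This perturbation determinant has no zeros off $\R$.

Let $\cW$ be the space of functions which belong, together with their derivative,
to the Hardy space $H^2(\C_+)$. These are the integrals
$\phi(z)=\int g(x)(z-x)^{-1}dx$ with $g$ real and in the Sobolev space
$W^{1,2}(\R)$. On $\R$ we have $\im\phi=-\pi g$, and the norms of $\phi$ and $g$
are equivalent. The space $\cW$ is a Banach algebra of functions which are
continuous on $\overline{\C}_+$ and vanish at infinity, and
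$\cD(\re\phi)\le C\|\phi\|^2$. If $1+\phi$ has no zeros in $\overline{\C}_+$, then
$\ln(1+\phi)$ lies in $\cW$ and depends smoothly on $\phi$.

\begin{lemma}\label{jost}
For a finite perturbation, $L-1\in\cW$, the function $L$ has no zeros in
$\overline{\C}_+$, and
\begin{equation}\label{density}
d\mu=\frac{\kappa\,w_0(x)}{|L(x)|^2}\,dx,\qquad
\kappa=\prod_{n\ge1}\frac{\beta_n}{\beta_n^0}.
\end{equation}
In case {\rm(II)}, $L(0)=\prod_{n\ {\rm odd}}\beta_n/\beta_n^0$.
\end{lemma}

\pf The entries of $(J^0-z)^{-1}$ lie in $\cW$, which gives the first assertion.
Put $\psi_{-1}^0=1$ and
$$
\psi_n^0(z)=\frac1{h_n^0}\int\frac{P_n^0(x)w_0(x)}{z-x}\,dx,\qquad n\ge0 .
$$
Let $\Delta_n$ be the determinant of $z-J_{(m)}$ with the rows and columns
$0,\dots,n$ removed. It satisfies the recurrence
\begin{equation}\label{back}
y_{n-1}=(z-\alpha_n)y_n-\beta_{n+1}y_{n+1},
\end{equation}
and $\Delta_n=\Delta_n^0$ once $n$ is beyond the support of $\delta$. By Cramer's
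rule and resolvent convergence, $\Delta_n^0/P_m^0\to\psi_n^0$ as $m\to\infty$.
Hence $\psi_n:=\lim\Delta_n/P_m^0$ is the solution of (\ref{back}) that equals
$\psi_n^0$ for large $n$, and
$$
\psi_{-1}=L,\qquad \frac{\psi_0}{L}=\int\frac{d\mu(x)}{z-x}.
$$
We have $\psi_n^0=A_n^0+B_n^0\psi_0^0$, where $A_n^0$ and $B_n^0=P_n^0/h_n^0$ are
the polynomial solutions of the unperturbed recurrence with $A^0_{-1}=B^0_0=1$ and
$A^0_0=B^0_{-1}=0$. Running (\ref{back}) downwards from large $n$ gives
$\psi_n=A_n+B_n\psi_0^0$ with real polynomials $A_n,B_n$. The Wronskian
$\Omega_n=A_{n-1}B_n-A_nB_{n-1}$ obeys $\Omega_n=\beta_{n+1}\Omega_{n+1}$, and
$\Omega_0^0=1$. Hence $\Omega_0=\kappa$, and on the real line
$$
\im(\psi_0\overline{L})=\kappa\im\psi_0^0=-\pi\kappa w_0 .
$$
So $L\ne0$ wherever $w_0>0$. In case (II), (\ref{back}) at $z=0$ reads
$y_{n-1}=-\beta_{n+1}y_{n+1}$, which gives the stated non-zero value of $L(0)$.
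Thus $\psi_0/L$ is continuous up to $\R$, and (\ref{density}) follows by Stieltjes
inversion. \eop

The measures (\ref{density}) stand to $w_0$ as the Bernstein--Szeg\H{o} weights
stand to the Chebyshev weight. The next Lemma shows that there are enough of them.

\begin{lemma}\label{dense}
Let $\cD(F)<\infty$, with $F$ even in case {\rm(II)}. There are finite
perturbations whose measures $e^{F_j}w_0dx$ satisfy $\cD(F_j-F)\to0$.
\end{lemma}

\pf Trigonometric polynomials are dense in $H^{1/2}$ of the circle. We may
therefore assume that $F=-2\re\phi$, where $\phi\in\cW$ is rational. Write
$$
e^{\phi(z)}=1+\int\frac{g(x)}{z-x}\,dx,\qquad g\in W^{1,2}(\R).
$$
In case (II) we may take $\re\phi$ even, and then $g$ is odd.

The map $\zeta\mapsto e^{i\zeta x}w_0(x)$ is analytic from a strip around $\R$
into $W^{1,2}$. Its Taylor coefficients at $0$ are polynomial multiples of $w_0$,
so all its values lie in the closure of these multiples. Integrating in $\zeta$,
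we see that the closure contains $\varphi w_0$ for all $\varphi\in C_c^\infty$.
Hence it contains all of $W^{1,2}$ in case (I), and all functions that vanish at
the origin in case (II). So there is a real polynomial $B$, odd in case (II), for
which
$$
\Lambda(z):=1+\int\frac{B(x)w_0(x)}{z-x}\,dx
$$
is as close to $e^{\phi}$ as we wish in the norm of $\cW$. Then $\Lambda$ has no
zeros in $\overline{\C}_+$, and $\cD(F+2\ln|\Lambda|)$ is small.

It remains to show that the weight $w_0/|\Lambda|^2$ has the same recurrence
coefficients as $w_0$ for large $n$. We have $\Lambda=A+B\psi_0^0$ with a real
polynomial $A$. Put
$$
\Pi_n:=AB_n^0-BA_n^0=\Lambda B_n^0-B\psi_n^0 .
$$
Letting $z\to i\infty$ shows that $h_n^0\Pi_n$ is monic of degree $n$ for
$n\ge\deg B$. On the real line,
$$
\im(\psi_n^0/\Lambda)=-\pi\,\Pi_nw_0/|\Lambda|^2 .
$$
By orthogonality, $z^j\psi_n^0\in H^2$ for $j\le n$. So for $j<n$ the function
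$z^j\psi_n^0/\Lambda$ is in the Hardy space $H^1$, and its integral over $\R$
vanishes. Thus, for large $n$, the $h_n^0\Pi_n$ are the monic orthogonal
polynomials of $w_0/|\Lambda|^2$. They satisfy the same recurrence as the $P_n^0$.
\eop

Given a finite perturbation $J$, put $J_t=J^0+t\delta$ for $0\le t\le1$. Let
$L_t$, $w_t=e^{f_t}w_0$ and $p_{n,t}$ be the corresponding determinant, weight and
orthonormal polynomials. Define
\begin{equation}\label{rho}
Q_t=\sum_{j,k}\delta_{jk}\,p_{j,t}\,p_{k,t},\qquad \rho_t=Q_tw_t,\qquad
\xi=\int_0^1\rho_t\,dt ,
\end{equation}
where $\delta_{jk}$ are the entries of $\delta$. Then
$\Tr\delta\,\varphi(J_t)=\int\varphi\rho_t\,dx$, and $|\xi|$ is at most a
polynomial multiple of $w_0$. Differentiating the determinant in (\ref{L}) gives
\begin{equation}\label{logL}
\partial_t\ln L_t(z)=\int\frac{\rho_t(x)}{x-z}\,dx,\qquad
\ln L(z)=\int\frac{\xi(x)}{x-z}\,dx .
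\end{equation}
So $\xi$ is Krein's spectral shift function, and $\int V'\xi\,dx$ takes the place
of $\Tr[V(J)-V(J^0)]$. We define the action of $J$ by
\begin{equation}\label{action}
\cA(J):=\int V'\xi\,dx-\sum_{n\ge1}n\ln\frac{\beta_n}{\beta_n^0}.
\end{equation}

\begin{theorem}\label{finite}
If $J$ is a finite perturbation with measure $e^fw_0dx$, then $\cA(J)=\cD(f)$.
\end{theorem}

\pf We have $\int(Q_tw_t)'dx=0$ and $w_t'=(f_t'-V')w_t$. By orthogonality,
$$
\int(p_{n,t}^2)'w_t\,dx=0,\qquad
\int(p_{n,t}\,p_{n-1,t})'w_t\,dx=n/\gamma_n(t).
$$
With a dot for $\partial_t$, it follows that
\begin{equation}\label{var}
\int V'\rho_t\,dx-\sum_{n\ge1}2n\frac{\dot\gamma_n}{\gamma_n}
=\int f_t'\rho_t\,dx .
\end{equation}
By Lemma \ref{jost}, $f_t$ equals $-2\re\ln L_t$ up to a constant, and
$t\mapsto\ln L_t$ is a smooth path in $\cW$. By (\ref{logL}) and the
Cauchy--Riemann equations, the harmonic extension of $\dot f_t$ satisfies
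$\partial_y\dot f_t=2\pi\rho_t'$ on $\R$. Green's formula now gives
$$
\frac{d}{dt}\cD(f_t)=\frac1{2\pi}\iint_{\C_+}\nabla f_t\cdot\nabla\dot f_t
=-\int f_t\rho_t'\,dx=\int f_t'\rho_t\,dx .
$$
Integrate (\ref{var}) over $0\le t\le1$. \eop

\rem{I} The action need not be convex in this section. Theorem \ref{finite} shows
nevertheless that the solution $J^0$ of Freud's equations is its only global
minimum among the finite perturbations.

\section{Gluing of Jacobi matrices.}

In this section $V$ is convex and of class $C^1$ on $\R$, its derivative is
bounded, and $\int e^{-V}dx=1$. We are then in case (I). For a finite perturbation
$J$ and large $m$,
$$
\Tr V(J_{(m)})-\Tr V(J^0_{(m)})=\int_0^1\Tr\delta\,V'\bigl((J_t)_{(m)}\bigr)\,dt .
$$
Since $V'$ is bounded and continuous, resolvent convergence gives
\begin{equation}\label{trace}
\int V'\xi\,dx=\lim_{m\to\infty}\bigl[\Tr V(J_{(m)})-\Tr V(J^0_{(m)})\bigr].
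\end{equation}
The function $\Tr V$ is convex on symmetric matrices. Hence both (\ref{trace}) and
$\cA(J)$ are convex functions of $J$.

For an integer $N\ge3$ we introduce the Riesz weights, and an error term,
\begin{equation}\label{chi}
\chi_n=\left(1-\frac{\ln(n+2)}{\ln N}\right)_+^2,\qquad
\varepsilon_N=\frac4{\ln N}\sum_{j=2}^{N-1}\frac1{j\ln j}
=O\left(\frac{\ln\ln N}{\ln N}\right).
\end{equation}
Let $X$ and $Y$ be the diagonal matrices with entries $\sqrt{\chi_n}$ and
$\sqrt{1-\chi_n}$, $n\ge0$.

\begin{lemma}\label{glue}
Let $J$ be a finite perturbation with measure $\mu$, and let $\nu$ be any measure.
Then $\widetilde J:=XJ(\nu)X+YJY$ is a finite perturbation, and
\begin{equation}\label{glued}
\cA(\widetilde J)\le\cA(J)
+\sum_{n\ge0}\chi_n\bigl[\ell_n(\nu)-\ell_n(\mu)\bigr]+\varepsilon_N .
\end{equation}
\end{lemma}

\pf The first assertion holds because $\chi_n<1$ for all $n$ and $\chi_n=0$ for
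$n\ge N-2$.

For the trace we use the standard proof of Jensen's trace inequality \cite{HP}.
Let $q_n$ be the orthonormal polynomials of $\nu$. A unit eigenvector $v$ of
$\widetilde J_{(m)}$ has the eigenvalue
$$
\int x\Bigl(\sum_n\sqrt{\chi_n}\,v_nq_n(x)\Bigr)^2d\nu(x)
+\langle Yv,J_{(m)}Yv\rangle .
$$
This is the mean of a probability distribution on $\R$, since
$\|Xv\|^2+\|Yv\|^2=1$. Apply Jensen's inequality and sum over an orthonormal basis
of eigenvectors. For $m\ge N$ the result is
$$
\Tr V(\widetilde J_{(m)})-\Tr V(J_{(m)})
\le\sum_n\chi_n\Bigl[\int Vq_n^2\,d\nu-V(J_{(m)})_{nn}\Bigr].
$$
The spectral measure of $J_{(m)}$ at the $n$-th basis vector converges weakly to
$p_n^2d\mu$, with bounded second moment, and $V$ grows linearly. Hence
$V(J_{(m)})_{nn}\to\int Vp_n^2d\mu$, and (\ref{trace}) yields
\begin{equation}\label{g1}
\int V'(\widetilde\xi-\xi)\,dx
\le\sum_n\chi_n\Bigl[\int Vq_n^2\,d\nu-\int Vp_n^2\,d\mu\Bigr].
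\end{equation}

The off-diagonal entries of $\widetilde J$ are
$$
\widetilde\gamma_n=\sqrt{\chi_{n-1}\chi_n}\,\gamma_n(\nu)
+\sqrt{(1-\chi_{n-1})(1-\chi_n)}\,\gamma_n(\mu).
$$
The concavity of the logarithm, with the weights $\chi_n$ and $1-\chi_n$, gives
\begin{equation}\label{g2}
\ln\widetilde\beta_n\ge\chi_n\ln\beta_n(\nu)+(1-\chi_n)\ln\beta_n(\mu)-d_n .
\end{equation}
Here $d_n=0$ for $n>N-2$, while for $1\le n\le N-2$,
$$
d_n=\chi_n\ln\frac{\chi_n}{\chi_{n-1}}+(1-\chi_n)\ln\frac{1-\chi_n}{1-\chi_{n-1}}
\le\frac{(\chi_{n-1}-\chi_n)^2}{\chi_{n-1}(1-\chi_{n-1})},
$$
by $\ln x\le x-1$. From (\ref{chi}),
$$
0\le\chi_{n-1}-\chi_n\le\frac{2\sqrt{\chi_{n-1}}}{(n+1)\ln N},\qquad
1-\chi_{n-1}\ge\frac{\ln(n+1)}{\ln N}.
$$
Therefore $\sum_nnd_n\le\varepsilon_N$, and (\ref{glued}) follows from (\ref{g1})
and (\ref{g2}). \eop

\section{The sum rule.}

Now let $w_0=e^{-V}$ be any log-concave probability density. That is,
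$V:\R\to(-\infty,+\infty]$ is convex and lower semicontinuous, and
$\int e^{-V}dx=1$. Then $V\ge c|x|-C$. So $\ell_n(\mu)\in(-\infty,+\infty]$ is
defined for every measure, and $\ell_n(\mu^0)$ is finite.

The error in Lemma \ref{glue} does not depend on the potential, which allows us to
approximate. For $k\ge1$ put
$$
V_k(x)=\min_y\Bigl[V(y)+k\bigl(\sqrt{1+(x-y)^2}-1\bigr)\Bigr].
$$
Each $V_k$ is convex and $k$-Lipschitz. It is of class $C^1$, because at every
point it is touched from above by a smooth function. Moreover $V_k\uparrow V$
everywhere, and $V_1\ge c|x|-C$ with new constants.

Let $\mu_k^0$ be the measure proportional to $e^{-V_k}dx$, and $J_k^0$ its Jacobi
matrix. We write $\ell_n^k$ and $\cA_k$ for (\ref{ell}) and (\ref{action}) formed
with $V_k$. Section 3 applies to them, since a constant added to the potential
cancels in (\ref{glued}). Both $e^{-V_k}$ and $|V_k|e^{-V_k}$ are bounded by
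$Ce^{-V_1/2}$. By dominated convergence,
\begin{equation}\label{ref}
J_k^0\to J^0,\qquad \ell_n^k(\mu_k^0)\to\ell_n(\mu^0).
\end{equation}

\begin{lemma}\label{approx}
Let $d\mu=e^Fd\mu^0$ be a measure with $\cD(F)<\infty$. There are finite
perturbations $J_k$ of $J_k^0$, with measures $\mu_k$, such that
$$
\cA_k(J_k)\to\cD(F),\qquad J_k\to J(\mu),\qquad
\ell_n^k(\mu_k)\to\ell_n(\mu)\quad\text{for all }n .
$$
\end{lemma}

\pf Let $\nu_k$ be the measure proportional to $e^{F-V_k}dx$. Since
$e^F\in L^1(\sigma)$, the argument for (\ref{ref}) gives $J(\nu_k)\to J(\mu)$ and
$\ell_n^k(\nu_k)\to\ell_n(\mu)$. Fix $k$. By Lemmas \ref{dense} and \ref{compact},
$\nu_k$ is a limit of measures of finite perturbations of $J_k^0$, in all the
weighted $L^1$ norms. Along this sequence the recurrence coefficients and the
$\ell_n^k$ converge, and $\cA_k\to\cD(F)$ by Theorem \ref{finite}. A diagonal
choice completes the proof. \eop

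We can now state the main theorem.

\begin{theorem}\label{sumrule}
Let $w_0=e^{-V}$ be a log-concave probability density and let $\mu$ be any
measure. Put
$$
S_N(\mu)=\sum_{n=0}^{N-3}\left(1-\frac{\ln(n+2)}{\ln N}\right)^2
\bigl[\ell_n(\mu)-\ell_n(\mu^0)\bigr].
$$
Then $-\varepsilon_N\le S_N(\mu)\le\cE(\mu)+\varepsilon_N$ for all $N\ge3$, and
\begin{equation}
\lim_{N\to\infty}S_N(\mu)=\cE(\mu)\in[0,+\infty].
\end{equation}
In particular, $\liminf S_N(\mu)<\infty$ if and only if $d\mu=e^Fw_0dx$ with
$\cD(F)<\infty$.
\end{theorem}

\pf For the upper bound, let $d\mu=e^Fd\mu^0$ with $\cD(F)<\infty$, and take $J_k$
from Lemma \ref{approx}. Apply Lemma \ref{glue} with $J=J_k$ and $\nu=\mu_k^0$.
The left side of (\ref{glued}) is non-negative by Theorem \ref{finite}, so
$$
\sum_n\chi_n\bigl[\ell_n^k(\mu_k)-\ell_n^k(\mu_k^0)\bigr]
\le\cA_k(J_k)+\varepsilon_N .
$$
The sum has a fixed finite number of terms. Letting $k\to\infty$ gives
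$S_N(\mu)\le\cD(F)+\varepsilon_N$, and we minimize over $F$.

For the lower bound, let $\mu$ be arbitrary and glue in the other order: apply
Lemma \ref{glue} with $J=J_k^0$ and $\nu=\mu$. The matrix $XJ(\mu)X+YJ_k^0Y$
belongs to a measure $e^{F_{N,k}}d\mu_k^0$. By Theorem \ref{finite}, and because
$V_k\le V$,
$$
0\le\cD(F_{N,k})\le
\sum_{n\le N-3}\chi_n\bigl[\ell_n(\mu)-\ell_n^k(\mu_k^0)\bigr]+\varepsilon_N .
$$
By (\ref{ref}) the right side tends to $S_N(\mu)+\varepsilon_N$ as $k\to\infty$,
so this number is non-negative. If it is finite, Lemma \ref{compact} provides a
measure $e^{F_N}d\mu^0$ with Jacobi matrix $XJ(\mu)X+YJ^0Y$ and
$$
\cD(F_N)\le S_N(\mu)+\varepsilon_N .
$$
Suppose that $\liminf S_N(\mu)<\infty$. As $N\to\infty$, $\chi_n\to1$ for each
$n$, so these Jacobi matrices tend to $J(\mu)$. A second application of
Lemma \ref{compact} gives a measure $e^Fd\mu^0$ with Jacobi matrix $J(\mu)$ and
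$\cD(F)\le\liminf S_N(\mu)$. By the uniqueness assertion of that Lemma, this
measure is $\mu$. Hence $\cE(\mu)\le\liminf S_N(\mu)$ in all cases. \eop

\rem{II} A summation method is needed. For the Gaussian weight, $\beta_n^0=n$.
Take $\alpha_n=0$, let $\beta_n=n+1$ when $n=4,8,16,\dots$, and let $\beta_n=n$
otherwise. If only finitely many of these changes are made, the action is
$\sum[1-n\ln(1+1/n)]$ over the indices changed, which is bounded. So the energy is
finite, by Theorem \ref{finite} and Lemma \ref{compact}. Yet infinitely many terms
of the series (\ref{main}) equal $1/2$.

\rem{III} When $w_0$ is constant on $[-1,1]$, the terms with $V$ cancel for every
$\mu$ on that interval. The sum rule becomes
$\sum_nn\ln(\beta_n^0/\beta_n)=\cE(\mu)$, with the Legendre coefficients
$\beta_n^0=n^2/(4n^2-1)$. This is the case nearest to (\ref{GI}).

\medskip
The next theorem gives two consequences in which $V$ no longer appears on the side
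of the coefficients. From now on,
$$
G(x):=x-1-\ln x\ge0 .
$$

\begin{theorem}\label{convex}
Let $w_0$ be a log-concave probability density.

{\rm(a)} If $\mu$ and $\nu$ have finite energy and $0\le t\le1$, then
$(1-t)J(\mu)+tJ(\nu)$ is the Jacobi matrix of exactly one measure, and the energy
of that measure is at most $(1-t)\cE(\mu)+t\cE(\nu)$.

{\rm(b)} For every measure $\mu$,
\begin{equation}
\sum_{n\ge1}2n\,G(\gamma_n/\gamma_n^0)\le\cE(\mu).
\end{equation}
\end{theorem}

\pf For (a), approximate $\mu$ and $\nu$ as in Lemma \ref{approx}. Apply the
convexity of $\cA_k$ and Theorem \ref{finite} to the convex combination of the two
approximants, and then use Lemma \ref{compact}.

For (b), consider first a finite perturbation in the setting of section 3. The
function (\ref{trace}) is convex along the segment $J_t$. By (\ref{var}) with
$f_0=0$, its derivative at $t=0$ is $\sum_n2n(\gamma_n/\gamma_n^0-1)$. Hence
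$\cA(J)\ge\sum_n2nG(\gamma_n/\gamma_n^0)$. The general case follows from
Lemma \ref{approx}, (\ref{ref}) and Fatou's lemma. \eop

\section{The singularly perturbed Laguerre weight.}

Let $w_0$ be the weight (\ref{weight}). Constants in this section may depend on
$\alpha$, $s$ and $\lambda$.

For a measure $\mu$ on $[0,\infty)$, let $\widehat\mu$ be the even measure whose
image under $y\mapsto y^2$ is $\mu$. Its Jacobi matrix $H$ has zero diagonal. We
write $u_k=H_{k-1,k}$ and $z_k=u_k^2$, with $z_0=0$. The $z_k$ are the
coefficients of the Stieltjes continued fraction of $\mu$,
\begin{equation}
\alpha_n=z_{2n}+z_{2n+1},\qquad \beta_n=z_{2n-1}z_{2n},
\end{equation}
and the $u_k$ are the entries of the bidiagonal Cholesky factor of $J(\mu)$.

By Dirichlet's principle, $8\pi\cD(F)$ is the least Dirichlet integral over $\C$
of a function with trace $F$ on $\R$. In (\ref{energy}) the trace is prescribed
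only on $(0,\infty)$. Mapping the slit plane onto $\C_+$ by the square root, we
find
\begin{equation}\label{half}
\cE(\mu)=\tfrac12\,\cD\bigl(f(y^2)\bigr)\qquad\text{if}\quad d\mu=e^fw_0dx .
\end{equation}
The density of $\widehat\mu^0$ is $e^{-W}$, where
$$
W(y)=y^2+s|y|^{-2\lambda}-(2\alpha+1)\ln|y|+\ln Z .
$$
This is case (II) of section 2. From now on $\cA$, $L$, $\rho_t$, $\xi$ and
$\delta=H-H^0$ refer to this even weight. By Theorem \ref{finite} and
(\ref{half}), $\cA(H)=2\cE(\mu)$ for finite perturbations.

The potential $W$ is not convex on $\R$. Convexity is recovered in the variables
$$
\eta_k:=\ln(z_k/z_k^0).
$$

\begin{lemma}\label{lower}
On finite perturbations, $\cA$ is a convex function of $\eta$, and
\begin{equation}\label{low}
\cA(H)\ge2\sum_{k\ge1}z_k^0\,G(z_k/z_k^0).
\end{equation}
\end{lemma}

\pf By (\ref{rho}), $\int2y\,\xi\,dy=2\sum_k(z_k-z_k^0)$. By (\ref{logL}) and
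Lemma \ref{jost}, $\int y^{-1}\xi\,dy=\ln L(0)$ is linear in $\eta$. Thus
\begin{equation}\label{split}
\cA(H)=2\sum_k(z_k-z_k^0)+s\int\bigl(|y|^{-2\lambda}\bigr)'\xi\,dy
+(\text{linear in }\eta).
\end{equation}
We claim that the integral is convex in $\eta$. Fix an integer $r>\lambda$. With a
constant $c>0$,
$$
|y|^{-2\lambda}
=c\int_0^\infty\bigl[\ln(y^{2r}+\tau)-2r\ln|y|\bigr]\tau^{-1-\lambda/r}\,d\tau .
$$
The $y$-derivative of the bracket has a fixed sign on each half line, and $\xi$
vanishes to infinite order at $0$, so Fubini's theorem applies. The term $\ln|y|$
again contributes a linear function of $\eta$. For the other term, use
(\ref{logL}) and (\ref{L}) at the $2r$ non-real roots of $y^{2r}+\tau$:
$$
\int\xi\,\partial_y\ln(y^{2r}+\tau)\,dy
=\lim_{m\to\infty}\ln\frac{\det\bigl(H_{(2m)}^{2r}+\tau\bigr)}
{\det\bigl((H^0_{(2m)})^{2r}+\tau\bigr)} .
$$
The numerator is $\det((UU^T)^r+\tau)^2$, where $U$ is bidiagonal with entries
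$u_1,\dots,u_{2m-1}$. Each minor of $U$ is zero or a product of entries. By the
Cauchy--Binet formula the numerator is a polynomial in the $u_k$ with non-negative
coefficients, so its logarithm is convex in $\eta$. This proves the claim.

By (\ref{split}), the difference of the two sides of (\ref{low}) is therefore a
convex function of $\eta$. It vanishes at $\eta=0$. At the point $t\eta$ it is at
least $-O(t^2)$, because $\cA\ge0$. Hence it is non-negative. \eop

For the bound in the other direction we need some information on $H^0$, and
Freud's equations supply all of it. Put
$$
\omega(y)=1+y^{-2}+|y|^{-2\lambda-2}.
$$
For $w_0$ the first equation in (\ref{freud}), which is an integration by parts,
reads
$$
\int_0^\infty\Bigl(\frac{\alpha}{x}+\frac{\lambda s}{x^{\lambda+1}}\Bigr)
(p_n^0)^2w_0\,dx=1 .
$$
This bounds $\omega(H^0)_{kk}$ for $k=2n$. The same identity with $\alpha+1$ in
place of $\alpha$ does so for $k=2n+1$. Thus
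\begin{equation}\label{diag}
\sup_k\ \omega(H^0)_{kk}<\infty .
\end{equation}
The second equation in (\ref{freud}), for the even weight, is
$k/u_k^0=W'(H^0)_{k-1,k}$. Since $|W'(y)-2y|\le C\omega(y)$, the Cauchy--Schwarz
inequality and (\ref{diag}) give $k/u_k^0=2u_k^0+O(1)$, that is,
\begin{equation}\label{size}
u_k^0=\sqrt{k/2}+O(1).
\end{equation}
We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, so that
$\|\delta\|_2^2=2\sum_k(u_k-u_k^0)^2$.

\begin{lemma}\label{upper}
There are $c,C>0$ such that $\cA(H)\le C\|\delta\|_2^2$ for every finite
perturbation with $\|\delta\|_2\le c$.
\end{lemma}

\pf Put $H_t=H^0+t\delta$. By (\ref{action}), and (\ref{var}) at $t=0$,
\begin{equation}\label{second}
\cA(H)=\sum_k2k\,G(u_k/u_k^0)
+\int_0^1\Tr\delta\bigl[W'(H_t)-W'(H^0)\bigr]dt .
\end{equation}
For small $c$ the sum is at most $C\|\delta\|_2^2$, by (\ref{size}).

Let $E_t$ be the spectral resolution of $H_t$. For a Lipschitz function $\varphi$,
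the theory of double operator integrals \cite{BS} gives
$$
\Tr\delta\bigl[\varphi(H_t)-\varphi(H^0)\bigr]
=t\iint\frac{\varphi(x)-\varphi(y)}{x-y}\,\|E_t(dx)\,\delta\,E_0(dy)\|_2^2 .
$$
We take $\varphi=W'$ outside $[-\epsilon,\epsilon]$, and $\varphi$ linear inside.
Then $|\varphi'|\le C\omega$ and $|\varphi(y)|\le C|y|\omega(y)$, uniformly in
$\epsilon$. So the divided difference is bounded by $C(\omega(x)+\omega(y))$: use
the first inequality when $xy>0$ and the second when $xy<0$. Letting
$\epsilon\to0$,
\begin{equation}\label{doi}
\bigl|\Tr\delta[W'(H_t)-W'(H^0)]\bigr|
\le C\|\omega(H_t)^{1/2}\delta\|_2^2+C\|\omega(H^0)^{1/2}\delta\|_2^2 .
\end{equation}
Each column of $\delta$ has at most two non-zero entries, so (\ref{diag}) gives
\begin{equation}\label{zero}
\|\omega(H^0)^{1/2}\delta\|_2\le C\|\delta\|_2 .
\end{equation}
In particular we may choose $c$ so that $\|(H^0)^{-1}\delta\|\le1/4$.

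It remains to prove (\ref{zero}) with $H_t$ in place of $H^0$. For $r>0$, let
$E=E_t([-r,r])$ and $E'=1-E_0([-2r,2r])$. Iterating the relation
$H_tEE'-EE'H^0=tE\delta E'$ gives the norm convergent series
$$
EE'=-t\sum_{j\ge0}H_t^jE\,\delta\,E'(H^0)^{-j-1}.
$$
Hence
$$
\|EE'\delta\|_2\le\sum_{j\ge0}2^{-j}\,\|E\delta\|_2\,\|(H^0)^{-1}\delta\|
\le\tfrac12\|E\delta\|_2 .
$$
Since $E\delta=EE'\delta+E(1-E')\delta$, we obtain
$$
\|E_t([-r,r])\delta\|_2^2\le4\,\|E_0([-2r,2r])\delta\|_2^2 .
$$
Integrate this against $-\omega'(r)dr$ over $r>0$, and use
$\omega(y/2)\le C\omega(y)$ and (\ref{zero}). The result is
$\|\omega(H_t)^{1/2}\delta\|_2\le C\|\delta\|_2$. The Lemma now follows from
(\ref{second}) and (\ref{doi}). \eop

These two Lemmas identify the measures of finite energy.

\begin{theorem}\label{gem}
Let $w_0$ be the weight {\rm(\ref{weight})} and let $\mu$ be a measure on
$[0,\infty)$. Then
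\begin{equation}\label{l2}
\sum_{k\ge1}\Bigl(\sqrt{z_k}-\sqrt{z_k^0}\Bigr)^2<\infty
\end{equation}
if and only if $d\mu=e^fw_0dx$ with
$$
\iint_{\R^2}\left(\frac{f(x^2)-f(y^2)}{x-y}\right)^2dx\,dy<\infty .
$$
The sum in {\rm(\ref{l2})} never exceeds $\cE(\mu)$.
\end{theorem}

\pf Since $G(x^2)\ge(x-1)^2$, the last assertion holds for finite perturbations by
(\ref{low}). It extends to every $\mu$ of finite energy by Lemmas \ref{dense} and
\ref{compact} and Fatou's lemma. In view of (\ref{half}), this proves one
implication.

Conversely, by (\ref{size}), the condition (\ref{l2}) says that $\eta$ belongs to
the Hilbert space
$$
\cH=\Bigl\{\eta:\ \sum_kk\eta_k^2<\infty\Bigr\}.
$$
Let $\eta^{(m)}$ be $\eta$ with the entries after the $m$-th replaced by zero. By
Lemma \ref{upper}, $\cA$ is bounded on the finitely supported sequences in some
ball around $0$ in $\cH$. Choose $m_0$ so that $2\eta^{(m)}-2\eta^{(m_0)}$ lies in
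this ball for all $m\ge m_0$. By convexity,
$$
\cA(\eta^{(m)})\le\tfrac12\cA(2\eta^{(m_0)})
+\tfrac12\cA(2\eta^{(m)}-2\eta^{(m_0)}),
$$
which is bounded in $m$. Theorem \ref{finite} and Lemma \ref{compact} show that
$d\widehat\mu=e^Fd\widehat\mu^0$ with $\cD(F)<\infty$. Both measures are even, so
$F(y)=f(y^2)$. \eop

\rem{IV} The condition (\ref{l2}) permits unbounded changes of $\alpha_n$ and
$\gamma_n$, and still it excludes a singular part of $\mu$. In contrast,
Hilbert--Schmidt perturbations of the free Jacobi matrix can have dense point
spectrum \cite{KS}.

\medskip
Finally we take $\lambda=1$. For $0\le i\le j$ put
\begin{equation}
g_{ij}=\frac{z_{2i+2}\,z_{2i+4}\cdots z_{2j}}{z_{2i+1}\,z_{2i+3}\cdots z_{2j+1}},
\end{equation}
the numerator being $1$ when $i=j$. In the next theorem all terms are
non-negative, as they are in (\ref{GI}), and no summation method is required.

\begin{theorem}\label{explicit}
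Let $w_0=Z^{-1}x^\alpha e^{-x-s/x}$, with $\alpha,s>0$. For every measure $\mu$ on
$[0,\infty)$,
\begin{equation}\label{closed}
\sum_{k\ge1}z_k^0\,G\Bigl(\frac{z_k}{z_k^0}\Bigr)
+s\sum_{0\le i\le j}g_{ij}^0\,G\Bigl(\frac{g_{ij}}{g_{ij}^0}\Bigr)=\cE(\mu).
\end{equation}
\end{theorem}

\pf Call the left side $R(\eta)$, and consider first a finite perturbation. The
weight of $H_t$ vanishes to infinite order at the origin. So every basis vector
$e_a$ is in the domain of all powers of $M:=H_t^{-1}$. By parity, $M_{ab}=0$ when
$a-b$ is even. Solving $H_tv=e_{2i}$ row by row, we find that $M_{2i,2j+1}=0$ for
$j<i$, and
$$
M_{2i,2j+1}^2=g_{ij}(t),\qquad j\ge i .
$$
Thus $\sum_jg_{ij}<\infty$, and $Me_b$ has finite support when $b$ is odd.

The ratio $g_{ij}(t)/g_{ij}^0$ equals $1$ for all large $i$, and does not depend
on $j$ for large $j$. We may therefore differentiate term by term. Using
$\dot M=-M\delta M$,
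$$
\frac{d}{dt}\,2\sum_{i\le j}\bigl(g_{ij}(t)-g_{ij}^0\bigr)
=-2\sum_{a,b}M_{ab}(M\delta M)_{ab}
=-2\Tr\delta M^3=\int(y^{-2})'\rho_t\,dy .
$$
The second equality is justified because each non-zero entry of $\delta$ has one
odd index. Integrating in $t$ and substituting in (\ref{split}), we see that
$\cA-2R$ is linear in $\eta$. As $\cA\ge0$ and $R(t\eta)=O(t^2)$, this linear
function vanishes. So (\ref{closed}) holds for finite perturbations.

Lemmas \ref{dense} and \ref{compact} and Fatou's lemma now give $R\le\cE$ for every
$\mu$. By Theorem \ref{gem}, $R$ is then finite on all of $\cH$. Each of its terms
is a non-negative, continuous and convex function of $\eta$. So $R$ is a finite,
convex and lower semicontinuous function on a Hilbert space, and is therefore
continuous. If $R(\eta)<\infty$, then $\eta\in\cH$, and Lemma \ref{compact} gives
$$
\cE(\mu)\le\lim_{m\to\infty}R(\eta^{(m)})=R(\eta).
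$$
This completes the proof. \eop

\rem{V} The reference values in (\ref{closed}) are Painlev\'e functions. The
auxiliary quantities of \cite{CI} are
$$
a_n=\frac{s}{h_n^0}\int_0^\infty\frac{(P_n^0)^2}{x}\,w_0\,dx,\qquad
b_n=\frac{s}{h_{n-1}^0}\int_0^\infty\frac{P_n^0P_{n-1}^0}{x}\,w_0\,dx ,
\qquad b_0=0 .
$$
It is shown there that $\alpha_n^0=2n+1+\alpha+a_n$, that $a_n(s)$ solves
Painlev\'e III, and that $b_n$ is a polynomial in $s$, $a_n$ and $a_n'$. By
orthogonality, $b_n/a_n=\beta_n^0P_{n-1}^0(0)/P_n^0(0)$. Hence
$$
z_{2n}^0=-\frac{b_n}{a_n},\qquad z_{2n+1}^0=2n+1+\alpha+a_n+\frac{b_n}{a_n}.
$$

\end{document}
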